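\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Residual Polynomials without Alternation]{Asymptotics of Residual Polynomials\\ without Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

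\begin{abstract}
We give a short proof of the theorem of Christiansen, Simon and Zinchenko on Szeg\H{o}--Widom asymptotics for the residual polynomials of a Parreau--Widom set $\fre\subset\bbR$ with DCT. The new ingredient is an inequality, valid in every degree, which bounds the Widom factor by twice the norm of the Widom minimizer. It follows from the Hahn--Banach theorem and the fact that a non-constant analytic function is an open map.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Widom \cite{Wid69} found that the extremal polynomials of a set with several components are governed, in the limit of large degree, by an extremal problem for multivalued analytic functions. Our point in this note is that, on the real line, the two problems can be compared directly in each fixed degree. The asymptotics then follow from Montel's theorem.

Let $\fre\subset\bbR$ be an infinite compact set, let $\norm{\cdot}_\fre$ be the sup norm over $\fre$, and fix $x_0\in\bbR\bs\fre$. Among the polynomials of degree at most $n$ which equal $1$ at $x_0$, the one of least norm is called the \emph{residual polynomial}, $R_{x_0,n}$. We put
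\begin{equation} \label{1.1}
  r_n = r_{x_0,n} \equiv \norm{R_{x_0,n}}_\fre
\end{equation}

Let $\Omega=(\bbC\cup\{\infty\})\bs\fre$. We suppose that $\fre$ is non-polar and \emph{regular}, that is, its Green's function with pole at infinity, $g_\fre$, is continuous on $\bbC$ and zero on $\fre$ (see \cite{Ran95} for potential theory). Multivalued functions on $\Omega$ are understood as functions on the universal cover, $\wti\Omega$, where we fix a point above $x_0$ and again call it $x_0$. An analytic function, $h$, on $\wti\Omega$ is \emph{$\chi$-automorphic}, for a unimodular character $\chi$ of $\pi_1(\Omega)$, if $h\circ\gamma=\chi(\gamma)h$ for every deck transformation $\gamma$. Then $|h|$ is a function on $\Omega$, whose sup we denote by $\norm{h}_\Omega$, and $H^\infty(\Omega,\chi)$ consists of those $h$ for which the sup is finite. The basic example is the function $B_\fre$ determined by
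\begin{equation} \label{1.2}
  |B_\fre(z)|=e^{-g_\fre(z)}, \qquad B_\fre(x_0)>0
\end{equation}
Its character is called $\chi_\fre$. A \emph{trial function for $\chi$} is an $h\in H^\infty(\Omega,\chi)$ with $h(x_0)=1$, and the \emph{Widom minimizer}, $F_\chi$, is the trial function of least norm. We abbreviate $F_{\chi_\fre^n}$ to $F_n$.

The main theorem has two hypotheses. A regular set is a \emph{Parreau--Widom} (PW) set if the values of $g_\fre$ at its critical points have a finite sum. By a theorem of Widom \cite{Wid71}, this is equivalent to
\begin{equation} \label{1.3}
  H^\infty(\Omega,\chi)\ne\{0\} \quad\text{for every character } \chi
\end{equation}
A PW set has the \emph{Direct Cauchy Theorem} (DCT) property if
\begin{equation} \label{1.4}
  q(\chi)\equiv\sup\{|h(\infty)| : h\in H^\infty(\Omega,\chi),\ \norm{h}_\Omega\le1\}
\end{equation}
is continuous in $\chi$, for the topology of pointwise convergence of characters. This is the formulation of DCT adopted in \cite{CSYZ2,CSZ5}. That it agrees with the original one is due to Hayashi \cite{Hay} and Hasumi \cite{Hasu}.

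For the Chebyshev polynomials of a finite union of intervals, Widom \cite{Wid69} obtained the asymptotics of the norms, and Christiansen--Simon--Zinchenko \cite{CSZ1} those of the polynomials. The latter authors treated PW sets with DCT together with Yuditskii \cite{CSYZ2}, and then residual polynomials in \cite{CSZ5}. The proof in \cite{CSZ5} has three stages before its concluding limit argument. First, an alternation theorem is used to show that $\fre_n=R_{x_0,n}^{-1}([-r_n,r_n])$ is real and to locate its bands relative to the gaps of $\fre$. Second, by following these bands as $n\to\infty$, the limit points of the normalized polynomials are identified as Blaschke products with at most one zero in each gap \cite[Section~4]{CSYZ2}. Third, one needs that under DCT every such product is a multiple of a Widom minimizer. This is a theorem of Volberg--Yuditskii \cite{VY}, reproved in \cite[Section~5]{CSYZ2} with ideas from Eichinger--Yuditskii \cite{EicYud18}. The later work of Eichinger--Luki\'c--Young \cite{ELY} on rational functions and of Dukes--Zinchenko \cite{DZ} on sets with irregular points also rests on alternation and the sets $\fre_n$.

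We will need none of the three stages. Section~\ref{s2} recalls, with proofs, a few known elementary facts. Section~\ref{s3} contains the new step, a comparison theorem which implies that
\begin{equation} \label{1.5}
  e^{ng_\fre(x_0)}\,r_n\le 2\norm{F_n}_\Omega \quad\text{for every } n\ge1
\end{equation}
whether or not DCT holds. Section~\ref{s4} illustrates it by two examples, which are not used later. In Section~\ref{s5}, we deduce the main result of \cite{CSZ5}:

\begin{theorem}[{\cite[Theorem~1.1]{CSZ5}}] \label{T1.1}
If $\fre\subset\bbR$ is a compact PW set with DCT and $x_0\in\bbR\bs\fre$, then, as $n\to\infty$,
\begin{equation} \label{1.6}
  e^{ng_\fre(x_0)}\norm{R_{x_0,n}}_\fre-2\norm{F_n}_\Omega\to0
\end{equation}
and
\begin{equation} \label{1.7}
  e^{ng_\fre(x_0)}B_\fre(z)^nR_{x_0,n}(z)-F_n(z)\to0
\end{equation}
uniformly on compact subsets of $\Omega$.
\end{theorem}

\begin{remarks}
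1. Regularity is not an additional restriction. It is a standing assumption in \cite[Section~5]{CSZ5}, where the theorem is proven.

2. The left side of \eqref{1.7} has single-valued modulus, so locally uniform convergence to $0$ means the same on $\Omega$ and on $\wti\Omega$.

3. Beyond textbook analysis, we use only the hypotheses, in the forms \eqref{1.3} and \eqref{1.4}. The first serves to define $F_\chi$, and the second is used only at $\chi=1$.

4. The closest antecedents of \eqref{1.5} that we know are Widom's asymptotic version for finite gap sets \cite[Section~11]{Wid69} and the Totik--Widom bounds of \cite{CSZ1,CSZ5}. The latter hold for each $n$, but have the exponential of a Parreau--Widom sum in place of $\norm{F_n}_\Omega$.
\end{remarks}

\section{Basic Results} \label{s2}

Nothing in this section is new. Since $\pi_1(\Omega)$ is countable, every sequence of characters has a convergent subsequence. We use Montel's theorem in the following form: if $\chi_j\to\chi$ and $h_j\in H^\infty(\Omega,\chi_j)$ are uniformly bounded, then a subsequence converges locally uniformly on $\wti\Omega$ to an element of $H^\infty(\Omega,\chi)$.

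The first result says only that the objects in Theorem~\ref{T1.1} are well defined.

\begin{proposition} \label{P2.1}
{\rm(a)} $R_{x_0,n}$ exists, is unique, and has real coefficients.

{\rm(b)} If $\fre$ is a PW set, then $F_\chi$ exists and is unique for every $\chi$.
\end{proposition}

\begin{remark}
The argument for (a) is classical. The one for (b) is Fisher's \cite{Fish}, as adapted to characters in \cite[Section~2]{CSYZ2}.
\end{remark}

\begin{proof}
(a) Minimizers exist because the problem is finite dimensional. A minimizer, $P$, has $|P|=r_n$ at $n+1$ or more points of $\fre$. Otherwise some $Q$ of degree at most $n$ agrees with $P$ at all such points and vanishes at $x_0$, and $P-\eps Q$ has smaller norm for small $\eps>0$. Applying this to the average of two minimizers shows that they agree at $n+1$ points, hence everywhere. In particular, $P(z)=\ol{P(\bar z)}$.

(b) If $h\in H^\infty(\Omega,\chi)$ vanishes to order exactly $\ell\ge0$ at $x_0$, then a constant multiple of $h/(z-x_0)^\ell$ is a trial function. So minimizers exist by \eqref{1.3} and Montel's theorem.

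Let $F+D$ and $F-D$ be minimizers, of norm $M$. If $M=1$, both are identically $1$ by the maximum principle. Suppose that $M>1$ and $D\not\equiv0$. By the parallelogram law,
\begin{equation} \label{2.1}
  |D|^2\le M^2-|F|^2\le 2M(M-|F|)
\end{equation}
Take a non-zero $\varphi\in H^\infty(\Omega,\ol\chi)$ and form a trial function $h=c\,\varphi D^2/(z-x_0)^\ell$ for $\chi$. For small $\eps>0$, we have $\eps|h|\le M-|F|$ on $\Omega$. This holds near $x_0$ because $F(x_0)=1<M$, and elsewhere by \eqref{2.1}. Thus the trial function $(F+\eps h)/(1+\eps)$ has norm less than $M$, which is impossible.
\end{proof}

The next result is the only place where DCT enters. The multiplication trick is that of \cite[Lemma~3.4]{CSYZ2}.

\begin{proposition} \label{P2.2}
If $\fre$ is a PW set with DCT and $\chi_j\to\chi$, then
\begin{equation} \label{2.2}
  \limsup_{j\to\infty}\,\norm{F_{\chi_j}}_\Omega\le\norm{F_\chi}_\Omega
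\end{equation}
\end{proposition}

\begin{proof}
Since $q(\chi_j\ol\chi)\to q(1)=1$, there are $h_j\in H^\infty(\Omega,\chi_j\ol\chi)$ with $\norm{h_j}_\Omega\le1$ and $|h_j(\infty)|\to1$. By the maximum principle, every Montel limit of the $h_j$ is a unimodular constant, so $|h_j(x_0)|\to1$. Now use $F_\chi h_j/h_j(x_0)$ as a trial function for $\chi_j$.
\end{proof}

Lastly, we need the real form of the Bernstein--Walsh inequality.

\begin{proposition} \label{P2.3}
If $P$ is a real polynomial of degree at most $n$, then
\begin{equation} \label{2.3}
  |P(z)|\le\norm{P}_\fre\cosh\bigl(ng_\fre(z)\bigr), \quad z\in\bbC\bs\fre
\end{equation}
\end{proposition}

\begin{remark}
For $P=R_{x_0,n}$ and $z=x_0$, this is Schiefermayr's lower bound on $r_n$ \cite{Sch11}.
\end{remark}

\begin{proof}
We may take $\norm{P}_\fre=1$. The Green's function of $[-1,1]$ is $G(w)=\log|\zeta|$, where $w=\frac12(\zeta+\zeta^{-1})$ and $|\zeta|\ge1$. It is continuous and subharmonic on $\bbC$, and $|w|\le\cosh G(w)$. The function $G\circ P-ng_\fre$ is subharmonic on $\bbC\bs\fre$ and bounded above near $\infty$, so it extends subharmonically to $\Omega$. It tends to $0$ at $\fre$ because $P(\fre)\subset[-1,1]$. By the maximum principle, $G\circ P\le ng_\fre$, which gives \eqref{2.3}.
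\end{proof}

\section{Comparison Theorem and Consequences} \label{s3}

By the definition of $r_n$, a polynomial of degree at most $n$ which is bounded by $1$ on $\fre$ is bounded by $1/r_n$ at $x_0$. We show that giving up analyticity on $\fre$ gains at most a factor of $2$. Here $\bbC_+$ is the open upper half-plane.

\begin{theorem}[The Comparison Theorem] \label{T3.1}
Let $\fre\subset\bbR$ be any infinite compact set, $x_0\in\bbR\bs\fre$, and $n\ge1$. Let $f$ be analytic on $\bbC\bs\fre$ with $f(z)=O(|z|^n)$ at infinity and $\limsup_{z\to x}|f(z)|\le1$ for all $x\in\fre$. Then
\begin{equation} \label{3.1}
  |f(x_0)|\le\frac{1+\sqrt{1-r_n^2}}{r_n}\le\frac{2}{r_n}
\end{equation}
\end{theorem}

\begin{remarks}
1. The plan is to cancel the pole of $f$ by a Cauchy transform, $k$, which comes from the dual of the polynomial problem, and then to compare $fk$ with a function, $m$, which has $\Im m\ge0$ and $|m|\ge|k|$ on $\bbC_+$.

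2. Some of the devices are old. The measure in Step~1 is the usual dual object of uniform approximation; see \cite{BERW} for a recent use of extremal measures where alternation is unavailable. Square roots of Cauchy transforms are a standard tool for estimating Hilbert transforms, as in \cite{PSZ}. Symmetrizing a function so that its imaginary part vanishes on $\bbR\bs\fre$ is familiar from the computation of the analytic capacity of linear sets \cite{Pom}.
\end{remarks}

\begin{proof}
Translate so that $x_0=0$.

\smallskip
\emph{Step 1: Duality.} Real polynomials of degree at most $n$ obey $|P(0)|\le\norm{P}_\fre/r_n$. By the Hahn--Banach and Riesz theorems, there is a real measure, $\mu$, on $\fre$ of total variation at most $1/r_n$ with $\int P\,d\mu=P(0)$ for all such $P$. Let $\mu=\mu_+-\mu_-$ be its Jordan decomposition and $a_\pm=\mu_\pm(\fre)$, so that
\begin{equation} \label{3.2}
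  a_+-a_-=1, \qquad a_++a_-\le1/r_n
\end{equation}
Define
\begin{equation} \label{3.3}
  m_\pm(z)=\int\frac{xz}{x-z}\,d\mu_\pm(x), \qquad k=m_+-m_-
\end{equation}
These functions are analytic on $\Omega$ and real on $\bbR\bs\fre$. Near $0$, we have $m_\pm(z)=a_\pm z+O(|z|^2)$, so $k(z)=z+O(|z|^2)$. Since $\mu$ annihilates $x,\dots,x^n$, near infinity we have
\begin{equation} \label{3.4}
  k(z)=-\sum_{j=0}^\infty z^{-j}\int x^{j+1}\,d\mu(x)=O(|z|^{-n})
\end{equation}

\smallskip
\emph{Step 2: A majorant for $k$.} The kernel in \eqref{3.3} has imaginary part $x^2\Im z/|x-z|^2$, so each of $m_\pm$ either maps $\bbC_+$ into itself or is identically zero. Hence the principal roots $\sqrt{m_\pm}$ are analytic on $\bbC_+$ with values in the closed first quadrant. If $\alpha,\beta$ lie in that quadrant, so does $\alpha+\beta$, and $|\alpha-\beta|\le|\alpha+\beta|$, whence $|\alpha^2-\beta^2|\le|\alpha+\beta|^2$. Therefore
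\begin{equation} \label{3.5}
  m\equiv\bigl(\sqrt{m_+}+\sqrt{m_-}\,\bigr)^2
\end{equation}
is analytic on $\bbC_+$ and obeys
\begin{equation} \label{3.6}
  \Im m\ge0, \qquad |k|\le|m|
\end{equation}
As $z\to0$ in $\bbC_+$, we have $m(z)=Az+o(|z|)$, where, by \eqref{3.2},
\begin{equation} \label{3.7}
  A=a_++a_-+\sqrt{4a_+a_-}\le r_n^{-1}+\sqrt{r_n^{-2}-1}
\end{equation}
It remains to show that $|f(0)|\le A$.

\smallskip
\emph{Step 3: Open mapping.} Suppose that $|f(0)|>A$. After multiplying $f$ by a constant of modulus slightly less than $1$, we have $f(0)>A$ and $|f|\le1$ on $U\bs\fre$, where $U=\{z:\operatorname{dist}(z,\fre)<\eta\}$ for some $\eta>0$. Replacing $f(z)$ by $\frac12\bigl[f(z)+\ol{f(\bar z)}\bigr]$ keeps these properties and makes $f$ real on $\bbR\bs\fre$. By \eqref{3.4}, $h\equiv fk$ is analytic on all of $\Omega$, including $\infty$. Moreover,
\begin{equation} \label{3.8}
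  |h|\le|m| \ \text{ on } U\cap\bbC_+, \qquad \Im h=0 \ \text{ on } (\bbR\cup\{\infty\})\bs\fre
\end{equation}

Let $u=h-m$ on $\bbC_+$. Near $0$, $u(z)=cz+o(|z|)$ with $c=f(0)-A>0$. So $u$ is not constant and, on a small arc $\{\eps e^{i\theta}:\frac\pi4\le\theta\le\frac{3\pi}4\}$, $\Im u$ is positive while $\Re u$ changes sign. Thus, for some $\delta>0$,
\begin{equation} \label{3.9}
  S=\{z\in\bbC_+ : \Re u(z)=0,\ \Im u(z)\ge\delta\}
\end{equation}
is a non-empty, relatively closed subset of $\bbC_+$.

At a point of $S$, we have $h=m+is$ with $s\ge\delta$. Since $\Im m\ge0$, this gives both $|h|>|m|$ and $\Im h\ge\delta$. So $S$ is disjoint from the open set $U\cup\{z\in\Omega:\Im h(z)<\delta\}$, which contains $\bbR\cup\{\infty\}$; here we used the two parts of \eqref{3.8}. Hence $S$ is compact, and $\Im u$ attains its maximum over $S$ at some $z_*\in S$. But $u(\bbC_+)$ is open, so $u(z)=u(z_*)+it$ for some $z\in\bbC_+$ and $t>0$. This $z$ lies in $S$, contradicting the choice of $z_*$.
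\end{proof}

\begin{corollary} \label{C3.2}
If $\fre\subset\bbR$ is a PW set and $x_0\in\bbR\bs\fre$, then \eqref{1.5} holds.
\end{corollary}

\begin{proof}
$F_n$ and $B_\fre^n$ have the same character, so $f=F_n/(\norm{F_n}_\Omega B_\fre^n)$ is single-valued and analytic on $\bbC\bs\fre$. Since $|f|\le e^{ng_\fre}$ and $\fre$ is regular, Theorem~\ref{T3.1} applies. It gives $e^{ng_\fre(x_0)}/\norm{F_n}_\Omega=f(x_0)\le2/r_n$.
\end{proof}

\section{Two Examples} \label{s4}

\begin{example}[An interval] \label{E4.1}
For $\fre=[-1,1]$, the classical Chebyshev polynomials give equality in \eqref{2.3} at $x_0$, so $r_n=1/\cosh(ng_\fre(x_0))$. The middle expression in \eqref{3.1} is then $e^{ng_\fre(x_0)}$, which is $|f(x_0)|$ for $f(z)=(z+\sqrt{z^2-1})^n$. So the first inequality in \eqref{3.1} is sharp for each $n$ and, as $r_n\to0$, the constant $2$ cannot be lowered.
\end{example}

\begin{example}[A drop in degree] \label{E4.2}
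The degree of $R_{x_0,n}$ can be $n-1$, a case which requires separate arguments in \cite{CSZ5} but not in Section~\ref{s3}. For the simplest instance, let $\fre$ be a PW set, $x_0$ a point in a bounded gap, and $n=1$. Then $R_{x_0,1}\equiv1$ and $r_1=1$. The measure $\mu$ is any probability measure on $\fre$ with mean $x_0$, so that $m_-=0$ and $m=k$. The first inequality in \eqref{3.1} reads $|f(x_0)|\le1$. For the $f$ of Corollary~\ref{C3.2}, this says $\norm{F_1}_\Omega\ge e^{g_\fre(x_0)}$, and therefore $F_1=e^{g_\fre(x_0)}B_\fre$.
\end{example}

\section{Szeg\H{o}--Widom Asymptotics} \label{s5}

What remains is to pass from norm estimates to convergence by normal families and uniqueness of the minimizer, as in \cite{Wid69,CSZ1}.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Let
\begin{equation} \label{5.1}
  H_n=e^{ng_\fre(x_0)}B_\fre^nR_{x_0,n}, \qquad w_n=\tfrac12e^{ng_\fre(x_0)}r_n
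\end{equation}
We must show that $w_n-\norm{F_n}_\Omega\to0$ and that $H_n-F_n\to0$ locally uniformly on $\wti\Omega$. It is enough to find, within any given subsequence, a further one along which both hold.

Proposition~\ref{P2.3}, applied to the real polynomial $R_{x_0,n}$, and Corollary~\ref{C3.2} give
\begin{equation} \label{5.2}
  |H_n|\le w_n\bigl(1+|B_\fre|^{2n}\bigr), \qquad w_n\le\norm{F_n}_\Omega
\end{equation}
The zero of $B_\fre^n$ at infinity cancels the pole of $R_{x_0,n}$, so $H_n$, like $F_n$, is a trial function for $\chi_\fre^n$.

Pass to a subsequence along which $\chi_\fre^n$ converges, say to $\chi$. Along it, $\norm{F_n}_\Omega$ is bounded by Proposition~\ref{P2.2}, and then so are $w_n$ and $\norm{H_n}_\Omega$ by \eqref{5.2}. Passing to a further subsequence, we have
\[
  w_n\to w, \qquad \norm{F_n}_\Omega\to L, \qquad H_n\to H, \qquad F_n\to F
\]
where the last two limits are locally uniform and $H,F$ are trial functions for $\chi$. Since $|B_\fre|<1$ on $\Omega$, the definition of $F_\chi$, \eqref{5.2}, and \eqref{2.2} yield
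\begin{equation} \label{5.3}
  \norm{F_\chi}_\Omega\le\norm{H}_\Omega\le w\le L\le\norm{F_\chi}_\Omega
\end{equation}
So equality holds throughout. In particular $w=L$, which proves \eqref{1.6}. As also $\norm{F}_\Omega\le L$, both $H$ and $F$ are minimizers for $\chi$. By Proposition~\ref{P2.1}(b), $H=F$, which proves \eqref{1.7}.
\end{proof}

\begin{remark}
The same proof gives the asymptotics of \cite{CSYZ2} for the monic Chebyshev polynomials, $T_n$. Normalize now by $F_n(\infty)=1$ and $zB_\fre(z)\to C(\fre)$, the capacity of $\fre$. On polynomials of degree at most $n$, the functional $P\mapsto P(x_0)/x_0^n$ tends to the coefficient of $z^n$ as $x_0\to+\infty$. Taking norms of these functionals, we get $x_0^nr_{x_0,n}\to\norm{T_n}_\fre$. So \eqref{3.1} implies $\lim_{z\to\infty}|f(z)/z^n|\le2/\norm{T_n}_\fre$, and Corollary~\ref{C3.2} becomes
\begin{equation} \label{5.4}
  \norm{T_n}_\fre\le2\,C(\fre)^n\norm{F_n}_\Omega
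\end{equation}
One then replaces $z-x_0$ by $1/z$ in Proposition~\ref{P2.1}(b) and repeats the argument above with $H_n=B_\fre^nT_n/C(\fre)^n$ and $w_n=\frac12\norm{T_n}_\fre/C(\fre)^n$.
\end{remark}

\end{document}
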